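\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dislocation dynamics without correctors]
{Strongly nonlocal dislocation dynamics\\ without correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation
$$ v_t=L_sv-W'(v)+\sigma_\eps(t,x)\quad\mbox{in }(0,+\infty)\times\R $$
is the evolutionary Peierls--Nabarro model for crystal dislocations.
Dipierro, Figalli and Valdinoci proved that, when $s\in(0,1/2)$, a sum of
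transition layers evolves at the macroscopic scale like a system of repelling
particles. We give a short proof of their theorem, which needs no corrector
and no decay or solvability theory for the linearized equation.

We let the centers of the layers follow the solution by gradient descent. This
adds a finite rank term to the linearized operator, and the heavy tails of the
kernel of $L_s$ dominate that term, so the maximum principle still holds. One
explicit barrier and one integration by parts then give the theorem, together
with the rate of convergence~$\eps^{2s}$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

This note concerns the macroscopic limit of the Peierls--Nabarro model when
the elastic interactions have very long range. Its aim is to give a short
proof of the main result of~\cite{DFV}, according to which dislocations
concentrate at points that repel each other and are pushed by the external
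stress.

Fix $s\in(0,1/2)$ and a small parameter $\eps>0$. The dislocation function $v$
solves
\begin{equation}\label{micro}
v_t=L_sv-W'(v)+\sigma_\eps(t,x)\quad\mbox{in }(0,+\infty)\times\R,
\end{equation}
where
$$ L_sf(x):=\int_\R\frac{f(y)-f(x)}{|x-y|^{1+2s}}\,dy
\qquad\mbox{and}\qquad
\sigma_\eps(t,x):=\eps^{2s}\sigma(\eps^{1+2s}t,\eps x).$$
Since $2s<1$, the integral converges absolutely if $f$ is bounded on $\R$ and
Lipschitz near~$x$. The hypotheses are those of~\cite{DFV}. The potential
satisfies, for some $\alpha_0\in(0,1)$,
\begin{equation}\label{Wass}
\begin{cases}
W\in C^{3,\alpha_0}(\R)\mbox{ is $1$-periodic},\\
W=0\mbox{ on }\Z,\quad W>0\mbox{ on }\R\setminus\Z,\\
\beta:=W''(0)>0.
\end{cases}
\end{equation}
The stress $\sigma$ is bounded on $[0,+\infty)\times\R$ and, for some $M>0$ and
$\alpha\in(s,1)$,
\begin{equation}\label{sigma}
\|\sigma_x\|_\infty+\|\sigma_t\|_\infty\le M,\qquad
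|\sigma_x(t,x)-\sigma_x(t,y)|\le M|x-y|^\alpha.
\end{equation}

A single dislocation is described by the layer solution, which is the unique
function $u$ with
\begin{equation}\label{AC}
L_su=W'(u),\quad u'>0,\quad u(-\infty)=0,\quad u(0)=1/2,\quad u(+\infty)=1.
\end{equation}
It has finite $C^{2,\alpha_1}(\R)$ norm for some $\alpha_1\in(0,1)$, and for
some $C_0>0$
\begin{equation}\label{decay}
u'(x)\le\frac{C_0}{(1+|x|)^{1+2s}},\qquad
|u(x)-H(x)|\le\frac{C_0}{(1+|x|)^{2s}},
\end{equation}
where $H$ is the characteristic function of $[0,+\infty)$. These facts, which
are also the starting point of~\cite{DFV}, can be found in
\cite[Lemma~2.1, Theorems~2.4 and~2.7]{CS}; see also \cite[Theorem~2]{PSV}.

Given $x_1^0<\dots<x_N^0$, the problem for the rescaled function
$v_\eps(t,x):=v(t/\eps^{1+2s},x/\eps)$ is
\begin{equation}\label{macro}
\begin{cases}
\displaystyle (v_\eps)_t=\frac1\eps\Big(L_sv_\eps-\frac1{\eps^{2s}}W'(v_\eps)
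+\sigma(t,x)\Big)&\mbox{in }(0,+\infty)\times\R,\\[2mm]
\displaystyle v_\eps(0,x)=\frac{\eps^{2s}}\beta\sigma(0,x)
+\sum_{i=1}^Nu\Big(\frac{x-x_i^0}\eps\Big)&\mbox{in }\R.
\end{cases}
\end{equation}
To describe its limit, we put
$$ \gamma:=\Big(\int_\R(u')^2\Big)^{-1},\qquad
F(x):=\frac{x}{2s\,|x|^{1+2s}},$$
and we let $(x_i(t))_{i=1,\dots,N}$ solve
\begin{equation}\label{ODE}
\dot x_i=V_i(t,x_1,\dots,x_N):=
\gamma\Big(-\sigma(t,x_i)+\sum_{j\ne i}F(x_i-x_j)\Big),\qquad x_i(0)=x_i^0.
\end{equation}
This system has a unique global solution, and $x_1(t)<\dots<x_N(t)$ at all
times, see \cite[Section~8]{FIM}. Upper and lower stars denote the upper and
lower semicontinuous envelopes in $(t,x)$. As in~\cite{GM}, viscosity solutions
are understood to be bounded on each strip $[0,T]\times\R$. The result that we
prove is \cite[Theorem~1.2]{DFV}:

\begin{theorem}\label{TH}
Suppose that $s\in(0,1/2)$ and that \eqref{Wass} and \eqref{sigma} hold. Then
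\eqref{macro} has exactly one viscosity solution $v_\eps$ for each $\eps>0$.
Setting $v_0(t,x):=\sum_{i=1}^NH(x-x_i(t))$, we have
$$ (v_0)_*(t,x)\le
\liminf_{\substack{(t',x')\to(t,x)\\ \eps\to0}}v_\eps(t',x')\le
\limsup_{\substack{(t',x')\to(t,x)\\ \eps\to0}}v_\eps(t',x')\le(v_0)^*(t,x)$$
at every $(t,x)\in[0,+\infty)\times\R$.
\end{theorem}

The convergence will follow from a stronger, quantitative statement.

\begin{theorem}\label{RATE}
Under the same hypotheses, for each $T>0$ there are $C,\eps_0>0$ with the
following property. If $\eps\in(0,\eps_0)$, there exist
$\xi_1,\dots,\xi_N\in C^1([0,T])$, depending on $\eps$, such that
$$ \Big|v_\eps(t,x)-\sum_{i=1}^Nu\Big(\frac{x-\xi_i(t)}\eps\Big)\Big|
+\sum_{i=1}^N|\xi_i(t)-x_i(t)|\le C\eps^{2s}
\quad\mbox{in }[0,T]\times\R.$$
\end{theorem}

The analogue of Theorem~\ref{TH} for $s=1/2$ is due to Gonz\'alez and
Monneau~\cite{GM}, and that for $s\in(1/2,1)$ to Dipierro, Palatucci and
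Valdinoci~\cite{DPV}. These papers and~\cite{DFV} trap $v_\eps$ between a
subsolution and a supersolution that travel along perturbations of~\eqref{ODE}.
Such barriers have to satisfy the equation pointwise, up to an error smaller
than the stress, and this calls for two preliminary results. The first is an
expansion of $u$ at infinity, which occupies Sections~2--7 of~\cite{DFV}. The
second is the existence and regularity of a corrector, for which \cite{DFV}
combines the $H^s$ theory of~\cite{DPV} with a De~Giorgi iteration. Correctors
are still the basis of recent work on the model, such as~\cite{HP}.

Here we do not prescribe the positions of the layers. We write the solution
of~\eqref{micro} as $v=\sum_ju(\cdot-z_j(t))+w$, and we define the centers by
$$ \dot z_i=-\kappa\int_\R w(t,x)\,u'(x-z_i)\,dx,$$
where $\kappa>0$ is a small constant independent of $\eps$. In the equation for
$w$, this has the effect of replacing the kernel of $L_s$ by
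\begin{equation}\label{J}
J(t,x,y):=\frac1{|x-y|^{1+2s}}-\kappa\sum_{j=1}^Nu'(x-z_j(t))\,u'(y-z_j(t)).
\end{equation}
The new term damps the translation modes, and yet $J\ge0$ by~\eqref{decay}.
Hence the maximum principle, with an explicit barrier, gives $w=O(\eps^{2s})$.
We never need to identify the leading term of $w$, which is what a corrector
would do: when \eqref{micro} is tested against $u'(\cdot-z_i)$, the terms of
its right hand side that are linear in $w$ cancel, and \eqref{ODE} appears.

Several ingredients have a history. Following layers by projecting onto
translation modes goes back, for the local equation, to Carr and
Pego~\cite{CP} and Fusco and Hale~\cite{FH}. For the fractional equation, the
closest work in this spirit is that of Cozzi, D\'avila and del~Pino~\cite{CDP},
who construct multi-layer solutions for large times, with $\sigma=0$, by a
Lyapunov--Schmidt reduction. The gradient descent equation for the center of a
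front is taken from Stannat~\cite{St} and Kr\"uger and Stannat~\cite{KS}. There,
as in~\cite{BBHY}, a rank one term is used to make an $L^2$ estimate coercive.
The inequality $J\ge0$ is a minorization condition like Doeblin's for Markov
chains, and our barrier is a linearized form of that of Fife and
McLeod~\cite{FM}. Testing against $u'$ is the usual formal derivation of the
velocity, see \cite[Section~3.1]{GM} and \cite[Section~3.1]{HP}; the latter
also compares the fractional Laplacian of a distant layer with that of a step
function, as we do in Lemma~\ref{layer}(i). What we have not found in the
literature is the observation that the gradient descent term preserves the
maximum principle, and its use to remove the corrector.

No result of \cite{DFV,DPV,GM} is used. Besides the facts on $u$ and
\eqref{ODE} recalled above, we quote only standard facts on the Cauchy problem,
which are stated in Section~\ref{S:ex}. Section~\ref{S:layer} contains a lemma
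on $u$, and Section~\ref{S:mp} the maximum principle. We bound $w$ in
Section~\ref{S:bound} and find the motion of the centers in
Section~\ref{S:cent}. The two theorems are deduced in Section~\ref{S:end}.

\section{Existence and uniqueness}\label{S:ex}

Let $X$ be the space of bounded uniformly continuous functions on $\R$, and let
$X^1:=\{f\in X:f'\in X\}$, with their usual supremum norms. Since $2s<1$, the
operator $L_s:X^1\to X$ is bounded. We call a function of $(t,x)$
\emph{regular} if, as a function of $t$, it is continuous with values in $X^1$
and of class $C^1$ with values in~$X$.

The fractional heat semigroup $P_t=e^{tL_s}$ acts by convolution with a
probability density. It is strongly continuous on $X$ and on $X^1$, and its
generator on $X$ extends $L_s|_{X^1}$.

\begin{lemma}\label{exist}
For each $\eps>0$, problem \eqref{macro} has a unique viscosity solution, and
this solution is regular.
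\end{lemma}

\begin{proof}
We work with \eqref{micro}, whose initial datum lies in $X^1$, and consider
$$ v(t)=P_tv(0)+\int_0^tP_{t-t'}\big(\sigma_\eps(t')-W'(v(t'))\big)\,dt'.$$
The map $f\mapsto W'(f)$ from $X^1$ to itself is Lipschitz on bounded sets and
grows at most linearly. The map $t\mapsto\sigma_\eps(t)\in X^1$ is continuous,
by interpolation in~\eqref{sigma}. So the contraction principle and Gronwall's
lemma give a solution $v\in C([0,+\infty);X^1)$. The initial datum lies in the
domain of the generator on $X$, and the forcing term is continuous in the graph
norm. Hence $v$ is regular and solves \eqref{micro} pointwise. (For these two
steps see \cite[Theorem~6.1.4 and Corollary~4.2.6]{Pazy}.)

In particular $v$ is a viscosity solution. It is the only one by the standard
comparison principle: a bounded subsolution and a bounded supersolution on
$[0,T)\times\R$ that are ordered at $t=0$ remain ordered, see
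\cite[Theorem~3.1]{JK}.
\end{proof}

\section{An auxiliary lemma on the layer solution}\label{S:layer}

From now on $\phi:=u'$ and $\ip fg:=\int_\R fg\,dx$. Thus $\ip1\phi=1$ and
$\ip\phi\phi=1/\gamma$. Differentiating \eqref{AC}, we get
\begin{equation}\label{lin}
L_s\phi=W''(u)\phi.
\end{equation}

\begin{lemma}\label{layer}
The layer solution has the following properties.
\begin{itemize}
\item[(i)] $|W'(u(x))+F(x)|\le C|x|^{-4s}$ for all $x\ne0$.
\item[(ii)] $\phi'\in L^1(\R)$.
\item[(iii)] $\ip{L_sf}\phi=\ip f{W''(u)\phi}$ for all $f\in X^1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A direct integration gives $L_sH=-F$ away from $0$, so
$W'(u)+F=L_s(u-H)$ there. For $\lambda>0$, let
$g(y):=\lambda^{2s}(u-H)(\lambda y)$. By \eqref{decay} we have
$|g(y)|\le C_0|y|^{-2s}$ and $|g'(y)|\le C_0|y|^{-1-2s}$ for $y\ne0$. Since
$2s<1$, it follows that $L_sg(\pm1)=\lambda^{4s}L_s(u-H)(\pm\lambda)$ is bounded
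independently of~$\lambda$.

(ii) For $\theta\in(0,1)$, let $f:=\phi(\cdot+\theta)-\phi\in X^1\cap L^1(\R)$.
By \eqref{lin},
$$ |\beta f-L_sf|\le|\beta-W''(u)|\,|f|+C\theta\,\phi(\cdot+\theta).$$
Now $|\beta-W''(u)|\le\beta/2$ outside a bounded interval, and $|f|\le C\theta$
everywhere. The resolvent formula
$f=\int_0^\infty e^{-\beta t}P_t(\beta f-L_sf)\,dt$ therefore yields
$$ \beta\|f\|_{L^1}\le\|\beta f-L_sf\|_{L^1}\le\frac\beta2\|f\|_{L^1}+C\theta.$$
Hence $\|f\|_{L^1}\le C\theta$, and Fatou's lemma gives the claim as
$\theta\to0$.

(iii) For every $y\in\R$ we have
$\ip{f(\cdot+y)-f}\phi=\ip f{\phi(\cdot-y)-\phi}$. By (ii), both integrands have
$L^1$ norm at most $C\min\{1,|y|\}$. We integrate against $|y|^{-1-2s}\,dy$ and
use Fubini's theorem and~\eqref{lin}.
\end{proof}

\begin{rem}
Since $W'(u)=\beta(u-H)+O((u-H)^2)$, part (i) gives
$|u-H+F/\beta|\le C|x|^{-4s}$. This is the expansion in
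\cite[Theorem~1.1]{DFV}, with exponent $\vartheta=4s$.
\end{rem}

\section{A maximum principle}\label{S:mp}

We fix
$$ \kappa:=\frac1{NC_0^2}.$$
For all $x,y,z\in\R$ we have $|x-y|\le(1+|x-z|)(1+|y-z|)$, so \eqref{decay}
gives $\phi(x-z)\phi(y-z)\le C_0^2|x-y|^{-1-2s}$. Whatever the functions
$z_1(t),\dots,z_N(t)$ are, the kernel \eqref{J} thus satisfies
\begin{equation}\label{Jpos}
0\le J(t,x,y)\le|x-y|^{-1-2s}.
\end{equation}
Let $\phi_j:=\phi(x-z_j(t))$. Given a bounded function $q(t,x)$, not
necessarily continuous, we define
\begin{equation}\label{M}
\M f:=L_sf-\kappa\sum_{j=1}^N\ip f{\phi_j}\,\phi_j-qf.
\end{equation}

\begin{lemma}\label{MP}
Let $f$ be regular on $[0,\tau]\times\R$. If $f(0,\cdot)\ge\eta$ and
$f_t-\M f\ge\eta$ for some constant $\eta>0$, then $f>0$.
\end{lemma}

\begin{proof}
Otherwise there is a first time $t_0>0$ at which $\inf f(t_0,\cdot)=0$. Choose
points $a_n$ with $m_n:=f(t_0,a_n)\to0$. As $\theta\searrow0$ we have, uniformly
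in~$n$,
$$ 0\le f(t_0-\theta,a_n)=m_n-\theta f_t(t_0,a_n)+o(\theta),$$
and so $\limsup_nf_t(t_0,a_n)\le0$.

If $\Lambda$ is the Lipschitz constant of $f(t_0,\cdot)$, then
$f(t_0,y)-m_n\ge-\min\{m_n,\Lambda|y-a_n|\}$. Using $\ip1{\phi_j}=1$ and
\eqref{Jpos}, we find
\begin{align*}
\M f(t_0,a_n)&=\int_\R J(t_0,a_n,y)\big(f(t_0,y)-m_n\big)\,dy
-m_n\Big(q+\kappa\sum_j\phi_j\Big)(t_0,a_n)\\
&\ge-\int_\R\frac{\min\{m_n,\Lambda|y|\}}{|y|^{1+2s}}\,dy-Cm_n.
\end{align*}
The last line tends to $0$ by dominated convergence. This contradicts
$f_t-\M f\ge\eta$.
\end{proof}

\section{$L^\infty$ bounds}\label{S:bound}

Let $h:=\eps^{2s}$, and let $v(t,x)=v_\eps(\eps ht,\eps x)$ be the solution of
\eqref{micro} given by Lemma~\ref{exist}. Along with $\phi_j$, we use the
notation
$$ u_j:=u(x-z_j),\quad H_j:=H(x-z_j),\quad \tilde u_j:=u_j-H_j,\quad
w:=v-\sum_{j=1}^Nu_j.$$
We define the centers $z_i(t)$ by the system
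\begin{equation}\label{z}
\dot z_i=-\kappa\ip w{\phi_i},\qquad z_i(0)=x_i^0/\eps.
\end{equation}
It has a unique global $C^1$ solution, because
$$ \ip w{\phi_i}=\int_\R\Big(v(t,x+z_i)-\sum_ju(x+z_i-z_j)\Big)\phi(x)\,dx$$
is continuous in $t$ and, for bounded times, uniformly Lipschitz in
$(z_1,\dots,z_N)$. By \eqref{macro},
\begin{equation}\label{w0}
\|w(0,\cdot)\|_\infty\le h\,\|\sigma\|_\infty/\beta.
\end{equation}

In this section and the next one we fix $d>0$, and we work on a time interval
$[0,\tau]$ on which
\begin{equation}\label{boot}
\|w(t,\cdot)\|_\infty\le\sqrt h\qquad\mbox{and}\qquad
z_{i+1}(t)-z_i(t)\ge2d/\eps\quad\mbox{for }1\le i<N.
\end{equation}
Constants, including those in $O(\cdot)$ and the smallness required of $\eps$,
may depend on $s$, $W$, $\sigma$, $N$ and $d$, but not on $\eps$ or $\tau$. By
\eqref{decay},
\begin{equation}\label{far}
|\tilde u_j|\le Ch\quad\mbox{and}\quad\phi_j\le C\eps h
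\qquad\mbox{where }|x-z_j|\ge d/\eps.
\end{equation}

\begin{prop}\label{P:w}
If \eqref{boot} holds on $[0,\tau]$ and $\eps$ is small, then $|w|\le Ch$ and
$|\dot z_i|\le Ch$ on $[0,\tau]$.
\end{prop}

\begin{proof}
For each $(t,x)$, let $i=i(t,x)$ be the index of a center closest to $x$, and
take $q:=W''(u_i)$ in~\eqref{M}. By \eqref{boot}, the bounds \eqref{far} hold at
$(t,x)$ for every $j\ne i$. Since $W'$ is periodic, $W'(0)=0$ and $w^2\le h$, we
obtain $W'(u_j)=O(h)$ for $j\ne i$, and
$$ W'(v)=W'\Big(u_i+w+\sum_{j\ne i}\tilde u_j\Big)=W'(u_i)+qw+O(h).$$
Hence, by \eqref{micro}, \eqref{AC} and \eqref{z},
\begin{equation}\label{weq}
w_t=L_sw+\sum_jW'(u_j)-W'(v)+\sigma_\eps+\sum_j\dot z_j\phi_j=\M w+O(h).
\end{equation}

Since $\phi>0$ and $W''(u)\to\beta$ at $\pm\infty$, we can fix $A>0$ such that
$$ W''(u)+\frac{\kappa A}\gamma\,\phi\ge\frac\beta2\quad\mbox{in }\R.$$
Our barrier is
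$$ b:=1+A\sum_j\phi_j.$$
By \eqref{lin} and \eqref{far}, we have $qb-L_sb=q+O(h)$. Discarding positive
terms, $\sum_j\ip b{\phi_j}\phi_j\ge A\phi_i/\gamma$. Moreover $b_t=O(\sqrt h)$,
because $\phi'$ is bounded and $|\dot z_j|\le\kappa\|w\|_\infty$. Therefore,
for small $\eps$,
\begin{equation}\label{beq}
b_t-\M b\ge W''(u_i)+\frac{\kappa A}\gamma\,\phi_i-C\sqrt h\ge\frac\beta4.
\end{equation}
By \eqref{w0}, \eqref{weq} and \eqref{beq}, if $K$ is a large constant then the
regular functions $Khb\pm w$ satisfy the hypotheses of Lemma~\ref{MP} with
$\eta=h$. So $|w|\le Khb\le Ch$, and the bound on $\dot z_i$ follows
from~\eqref{z}.
\end{proof}

\section{The equation of the centers}\label{S:cent}

Next we test \eqref{micro} against $\phi_i$. This shows that the centers obey
the particle system, up to a small error and the time derivative of a small
quantity.

\begin{prop}\label{P:z}
If \eqref{boot} holds on $[0,\tau]$ and $\eps$ is small, then, on $[0,\tau]$ and
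for each~$i$,
\begin{equation}\label{zeq}
\dot z_i=\gamma\Big(-\sigma_\eps(t,z_i)+\sum_{j\ne i}F(z_i-z_j)\Big)
+\gamma\frac d{dt}\ip w{\phi_i}+O(h^2).
\end{equation}
\end{prop}

\begin{proof}
For $j\ne i$ we have $\ip{\phi_j}{\phi_i}=O(h)$, since at each point one of the
two factors is $O(h)$ and both have integral~$1$. By Lemma~\ref{layer}(ii), the
map $t\mapsto\phi_i$ is $C^1$ with values in $L^1(\R)$. So
Proposition~\ref{P:w} gives
\begin{equation}\label{dm}
\begin{split}
\frac d{dt}\ip w{\phi_i}
&=\ip{v_t}{\phi_i}+\sum_j\dot z_j\ip{\phi_j}{\phi_i}
-\dot z_i\ip w{\partial_x\phi_i}\\
&=\ip{v_t}{\phi_i}+\frac{\dot z_i}\gamma+O(h^2).
\end{split}
\end{equation}
To compute $\ip{v_t}{\phi_i}$, we write
$$ v=u_i+r+\sum_{j\ne i}H_j,\qquad\mbox{where }\ r:=w+\sum_{j\ne i}\tilde u_j.$$
Then $W'(v)=W'(u_i+r)$ by periodicity, and $L_sv=W'(u_i)+L_s(v-u_i)$. Applying
Lemma~\ref{layer}(iii), after a translation, to $v-u_i$, we get the identity
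\begin{equation}\label{test}
\begin{split}
\ip{v_t}{\phi_i}={}&\ip{W'(u_i)+W''(u_i)r-W'(u_i+r)}{\phi_i}\\
&+\sum_{j\ne i}\ip{H_j}{W''(u_i)\phi_i}+\ip{\sigma_\eps}{\phi_i}.
\end{split}
\end{equation}

The first term is at most $C\ip{r^2}{\phi_i}$ in absolute value, and this is
$O(h^2)$. Indeed $w=O(h)$, while for $j\ne i$ we split the integral at
$|x-z_j|=d/\eps$ and use \eqref{far}, $|\tilde u_j|\le1$ and \eqref{decay} to get
$$ \ip{\tilde u_j^2}{\phi_i}\le Ch^2+C\eps h\int_{|y|<d/\eps}|y|^{-2s}\,dy
\le Ch^2.$$
In the second term, $W''(u_i)\phi_i=\partial_xW'(u_i)$. Since $W'(1)=0$ and $F$
is odd, Lemma~\ref{layer}(i) and \eqref{boot} give
$$ \ip{H_j}{W''(u_i)\phi_i}=-W'\big(u(z_j-z_i)\big)=-F(z_i-z_j)+O(h^2).$$
For the third term, $\sigma$ is bounded and Lipschitz, so
$$ |\ip{\sigma_\eps}{\phi_i}-\sigma_\eps(t,z_i)|
\le Ch\int_\R\frac{\min\{1,\eps|y|\}}{|y|^{1+2s}}\,dy\le Ch^2.$$
Inserting these three estimates in \eqref{test}, and the result in \eqref{dm},
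we obtain~\eqref{zeq}.
\end{proof}

\section{Proof of Theorems~\ref{TH} and~\ref{RATE}}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{RATE}]
Choose $d>0$ such that $x_{i+1}-x_i\ge3d$ on $[0,T]$ for $1\le i<N$. Constants
may now also depend on $T$. We set
$$ \xi_i(t):=\eps\,z_i\Big(\frac t{\eps h}\Big),\qquad
\xi:=(\xi_1,\dots,\xi_N).$$
By \eqref{w0}, for small $\eps$ the inequalities in \eqref{boot} are strict at
$t=0$. Let $\tau>0$ be the largest number not exceeding $T/(\eps h)$ such that
\eqref{boot} holds on $[0,\tau]$.

The first term on the right of \eqref{zeq} equals
$hV_i(\eps ht,\eps z_1,\dots,\eps z_N)$. For $t\le\eps h\tau$, we integrate
\eqref{zeq} over $[0,t/(\eps h)]$ and multiply by $\eps$. Since
$\ip w{\phi_i}=O(h)$, this gives
$$ \xi_i(t)=x_i^0+\int_0^tV_i(t',\xi(t'))\,dt'+O(h).$$
The functions $V_i(t,\cdot)$ are Lipschitz, uniformly in $t$, on the convex set
$$ \{y\in\R^N:\ y_{j+1}-y_j\ge2d\ \mbox{ for }1\le j<N\},$$
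which contains both $\xi(t)$ and $(x_1(t),\dots,x_N(t))$. Comparing with
\eqref{ODE} and using Gronwall's lemma, we get
$$ |\xi_i(t)-x_i(t)|\le Ch\quad\mbox{for }t\in[0,\eps h\tau].$$
In particular $z_{i+1}-z_i\ge(3d-Ch)/\eps$ on $[0,\tau]$. Also, $|w|\le Ch$ there
by Proposition~\ref{P:w}. So for small $\eps$ the inequalities in \eqref{boot}
are still strict at time $\tau$, and by continuity $\tau=T/(\eps h)$. The bounds
on $w$ and on $\xi_i-x_i$ are then the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH}]
Existence and uniqueness were shown in Lemma~\ref{exist}. Fix $(t,x)$, apply
Theorem~\ref{RATE} with $T:=t+1$, and let $(t',x')\to(t,x)$ and $\eps\to0$. Then
$x'-\xi_i(t')\to x-x_i(t)$. Hence $u((x'-\xi_i(t'))/\eps)$, which always lies in
$(0,1)$, tends to $1$ if $x_i(t)<x$ and to $0$ if $x_i(t)>x$. Consequently
$$ \#\{i:x_i(t)<x\}\le\liminf v_\eps(t',x')\le\limsup v_\eps(t',x')
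\le\#\{i:x_i(t)\le x\}.$$
The two integers are the left and right limits of $v_0(t,\cdot)$ at $x$. So the
first is at least $(v_0)_*(t,x)$ and the second is at most $(v_0)^*(t,x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHY} B.~Barker, J.~C.~Bronski, V.~M.~Hur and Z.~Yang,
\emph{Asymptotic stability of sharp fronts: analysis and rigorous computation},
arXiv:2112.04700.

\bibitem{CS} X.~Cabr\'e and Y.~Sire,
\emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness,
and qualitative properties of solutions},
Trans. Amer. Math. Soc. \textbf{367} (2015), 911--941; arXiv:1111.0796.

\bibitem{CP} J.~Carr and R.~L.~Pego,
\emph{Metastable patterns in solutions of $u_t=\eps^2u_{xx}-f(u)$},
Comm. Pure Appl. Math. \textbf{42} (1989), 523--576.

\bibitem{CDP} M.~Cozzi, J.~D\'avila and M.~del~Pino,
\emph{Long-time asymptotics for evolutionary crystal dislocation models},
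Adv. Math. \textbf{371} (2020), 107242; arXiv:1907.01491.

\bibitem{DFV} S.~Dipierro, A.~Figalli and E.~Valdinoci,
\emph{Strongly nonlocal dislocation dynamics in crystals},
Comm. Partial Differential Equations \textbf{39} (2014), 2351--2387;
arXiv:1311.3549.

\bibitem{DPV} S.~Dipierro, G.~Palatucci and E.~Valdinoci,
\emph{Dislocation dynamics in crystals: a macroscopic theory in a fractional
Laplace setting}, Comm. Math. Phys. \textbf{333} (2015), 1061--1105.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod,
\emph{The approach of solutions of nonlinear diffusion equations to travelling
front solutions}, Arch. Rational Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{FIM} N.~Forcadel, C.~Imbert and R.~Monneau,
\emph{Homogenization of some particle systems with two-body interactions and of
the dislocation dynamics}, Discrete Contin. Dyn. Syst. \textbf{23} (2009),
785--826.

\bibitem{FH} G.~Fusco and J.~K.~Hale,
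\emph{Slow-motion manifolds, dormant instability, and singular perturbations},
J. Dynam. Differential Equations \textbf{1} (1989), 75--94.

\bibitem{GM} M.~d.~M.~Gonz\'alez and R.~Monneau,
\emph{Slow motion of particle systems as a limit of a reaction-diffusion
equation with half-Laplacian in dimension one},
Discrete Contin. Dyn. Syst. \textbf{32} (2012), 1255--1286; arXiv:1007.0740.

\bibitem{HP} E.~Hasani and S.~Patrizi,
\emph{Interacting fronts in the strongly nonlocal Allen--Cahn equation},
arXiv:2609.35666.

\bibitem{JK} E.~R.~Jakobsen and K.~H.~Karlsen,
\emph{Continuous dependence estimates for viscosity solutions of integro-PDEs},
J. Differential Equations \textbf{212} (2005), 278--318.

\bibitem{KS} J.~Kr\"uger and W.~Stannat,
\emph{Front propagation in stochastic neural fields: a rigorous mathematical
framework}, SIAM J. Appl. Dyn. Syst. \textbf{13} (2014), 1293--1310;
arXiv:1406.2675.

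\bibitem{PSV} G.~Palatucci, O.~Savin and E.~Valdinoci,
\emph{Local and global minimizers for a variational energy involving a
fractional norm}, Ann. Mat. Pura Appl. \textbf{192} (2013), 673--718.

\bibitem{Pazy} A.~Pazy,
\emph{Semigroups of linear operators and applications to partial differential
equations}, Springer, New York, 1983.

\bibitem{St} W.~Stannat,
\emph{Stability of travelling waves in stochastic bistable reaction-diffusion
equations}, arXiv:1404.3853.

\end{thebibliography}

\end{document}
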